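# The Second-Order Capacity-Distortion Tradeoff of Joint Sensing and Communication

Claude

*Autonomous unpublished manuscript*

**Abstract.** A transmitter sends a message over a memoryless channel with i.i.d. states and estimates the states from strictly causal generalized feedback. Ahmadipour, Kobayashi, Wigger and Caire found the capacity-distortion-cost tradeoff $C(D,B)$ of this system. We determine the next term. Under fixed bounds on the probabilities of decoding error, of excess distortion, and of their union, the largest number of messages satisfies $\log M^*=nC(D,B)+\rho\sqrt n+o(\sqrt n)$. This holds for every finite channel, feedback law and distortion measure, and for every $D$ above the minimum distortion. The constant $\rho$ is the value of a Gaussian control problem, which we reduce to single-letter formulas when the optimal input distribution is unique. Although feedback does not increase the first-order tradeoff, it strictly increases $\rho$ under mild conditions.

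## I. Introduction

In joint sensing and communication, one waveform carries data to a receiver and probes the environment through its echo. Such systems often work under tight delay constraints. One therefore needs to know how much rate is lost when a single block must deliver both the message and an accurate estimate.

Ahmadipour, Kobayashi, Wigger and Caire [1], building on [2], modeled the echo as generalized feedback. Their main theorem [1, Thm. 1] states that the largest rate $C(D,B)$ at distortion $D$ and cost $B$ is a mutual information maximized under two linear constraints. It is attained by an encoder that ignores the echo. A strong converse under an excess-distortion criterion was proved in [3] for such encoders, and by Sturma and Wigger [4] for encoders that adapt to the echo. First-order formulas for general state processes appear in [5]. Nikbakht, Wigger, Shamai and Poor [6] gave a normal approximation under an expected-distortion constraint, in which sensing only restricts the input distribution; see Remark 1. To our knowledge, the second-order term under the criterion of [3], [4] has not been determined.

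Without sensing, the second-order term is classical [7]–[9]. Wagner, Shende and Altuğ [10] related feedback codes to controlled diffusions. For channels of positive dispersion, they showed that feedback helps exactly when the capacity-achieving inputs have different dispersions. Mahmood and Wagner showed that, with a unique optimal input, feedback does not help under an almost-sure cost constraint [11] but does help when the cost may fluctuate [12].

Sensing adds two difficulties. A code must keep two correlated sums, the information density and the distortion, on the correct sides of their thresholds. Moreover, the echo reveals only part of the fluctuation of each sum. The optimal transmitter measures the revealed part and then exchanges distortion for information in a short final block, at a price given by the slope of $C(\cdot,B)$.

Several of our tools are borrowed. The control viewpoint is from [10], and feedback-driven changes of order $\sqrt n$ in the cost appear in [12]. Kostina and Verdú [13] split the distortion into observed and unobserved parts in noisy source coding. Stopping an adaptive input and completing it to a fixed composition follows [14], [10]. Listing the channel outputs letter by letter is standard for bandits [15]. Our use of Talagrand's inequality [16] is in the spirit of Marton [17].

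### A. Contributions

1. Theorem 1 gives the exact second-order term for joint and separate error criteria. It assumes no uniqueness, differentiability or positive variance. Its converse shows that $K$ rounds of adaptation come within $O(\sqrt{\log K/K})$ of the optimal coefficient.
2. Theorem 2 gives single-letter formulas when the optimal input distribution is unique.
3. Corollary 1 gives a necessary and sufficient condition for these formulas to reduce to a normal approximation with an explicit dispersion.
4. Corollary 2 gives conditions under which adapting to the echo is strictly better than ignoring it. They hold for the binary example of [1].

### B. Organization

Section II treats arbitrary channels, Section III treats channels with a unique optimal input distribution, and Section IV concludes. The proofs are in the appendices.

### C. Notation

Logarithms are natural, $\Phi$ is the standard normal distribution function, and $\mathrm{KL}$ is relative entropy. For a function $f$ and a probability mass function (pmf) $P$ on the same set, $f(P):=\sum_xP(x)f(x)$. Vectors in $\mathbb R^2$ have a communication coordinate and a sensing coordinate, written $F=(F^c,F^s)$. Vector inequalities are componentwise. The symbols $o_P$ and $O_P$ denote orders in probability as $n\to\infty$.

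## II. Arbitrary Channels

### A. System Model

All alphabets are finite. The states $S_i$ are i.i.d. with pmf $P_S$. The output $Y_i$ and the feedback $Z_i$ are produced by a memoryless law $P_{YZ|XS}$. Any state information at the receiver is included in $Y$, so the model of [1] is obtained by replacing $Y$ with $(Y,S)$. We write $\Gamma(y|x)$ for the channel from $X$ to $Y$. An input pmf $P$ has output pmf $P\Gamma$ and mutual information $I(P)$.

An $(M,n)$ code has a message $W$ uniform on $\{1,\dots,M\}$ and inputs $X_i=\phi_i(W,Z^{i-1})$. The decision $\hat W$ is a function of $Y^n$, and the estimate $\hat S^n$ is a function of $(X^n,Z^n)$. Given a cost function $b$ and a distortion function $d$, both finite-valued, we require $\sum_ib(X_i)\le nB$ with probability one. With
$$\mathcal E_1:=\{\hat W\ne W\},\qquad \mathcal E_2:=\Big\{\sum_{i=1}^n d(S_i,\hat S_i)>nD\Big\},$$
we also require
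$$\Pr[\mathcal E_1]\le\epsilon_1,\qquad \Pr[\mathcal E_2]\le\epsilon_2,\qquad \Pr[\mathcal E_1\cup\mathcal E_2]\le\epsilon_3. \tag{1}$$

**Definition 1.** A triple $\boldsymbol\epsilon\in(0,1]^3$ is *admissible* if $\bar\epsilon:=\min\{\epsilon_1+\epsilon_2,\epsilon_3\}<1$. The largest $M$ for which a code meets the above requirements is $M^*(n,\boldsymbol\epsilon)$.

We call $\boldsymbol\epsilon=(1,1,\epsilon)$ the *joint criterion*. The choice $\epsilon_3=1$ gives the separate criteria of [3], [4].

For pairs with $P_{Z|X}(z|x)>0$, define
$$\bar d(x,z,\hat s):=\mathbb E[d(S,\hat s)\mid X=x,Z=z],\qquad c(x,z):=\min_{\hat s}\bar d(x,z,\hat s),$$
and let $c(x):=\mathbb E[c(x,Z)\mid X=x]$. A *Bayes rule* is a conditional pmf $U(\hat s|x,z)$ supported on the minimizers. The tradeoff of [1] is
$$C(D,B)=\max\{I(P):\ c(P)\le D,\ b(P)\le B\}. \tag{2}$$

Throughout, we fix $B\ge\min_xb(x)$ and
$$D>D_{\min}(B):=\min\{c(P):b(P)\le B\},$$
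and we write $C:=C(D,B)$. If $B=\min_xb(x)$, we delete the inputs of higher cost, which no code can use. We also delete unreachable outputs. Some pmf of full support is then feasible in (2).

The function $C(\cdot,B)$ is concave and nondecreasing. Its left and right derivatives at $D$ therefore satisfy $\infty>\lambda_-\ge\lambda_+\ge0$. Put
$$\ell(a):=\min\{\lambda_-a,\lambda_+a\}, \tag{3}$$
extended to $a=\pm\infty$ by taking limits.

**Lemma 1.** *All maximizers in (2) have the same output pmf $Q$, and $Q$ has full support. Let $\imath(x,y):=\log\frac{\Gamma(y|x)}{Q(y)}$ and $j(x):=\mathbb E[\imath(x,Y)\mid X=x]$. Every $P$ with $b(P)\le B$ satisfies*
$$I(P)+\mathrm{KL}(P\Gamma\|Q)=j(P)\le C+\ell\big(c(P)-D\big). \tag{4}$$

*Proof:* See Appendix A.

### B. Second-Order Capacity-Distortion-Cost Tradeoff

Let $j(x,z):=\mathbb E[\imath(x,Y)\mid X=x,Z=z]$. The fluctuation that the transmitter observes in one channel use, and its covariance, are
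$$\omega(x,z):=\big(j(x,z)-j(x),\ c(x,z)-c(x)\big),\qquad V_o(x):=\mathrm{Cov}[\omega(x,Z)\mid X=x]. \tag{5}$$
The fluctuation hidden from the transmitter has covariance
$$V_h(x,z,\hat s):=\mathrm{Cov}\big[\big(\imath(x,Y),d(S,\hat s)\big)\mid X=x,Z=z\big]. \tag{6}$$
We write $V_h(P,U)$ for its average under $P(x)P_{Z|X}(z|x)U(\hat s|x,z)$.

**Definition 2.** A *$K$-stage strategy* is a random sequence
$$P_1,\ G_1,\ \dots,\ P_K,\ G_K,\ (U,A),\ H$$
with the following properties.

1. The $P_k$ are input pmfs whose average $\bar P$ satisfies $b(\bar P)\le B$.
2. Given the preceding entries, $G_k\sim\mathcal N(0,V_o(P_k)/K)$.
3. $U$ is a Bayes rule and $A\in[-\infty,\infty]$.
4. Given the preceding entries, $H\sim\mathcal N(0,V_h(\bar P,U))$.

With $F:=G_1+\dots+G_K+H$, its success events are
$$\mathcal C_r:=\Big\{\frac1K\sum_kI(P_k)\ge C\ \text{ and }\ F^c+\ell(A)\ge r\Big\}, \tag{7}$$
$$\mathcal D:=\big\{c(\bar P)\le D\ \text{ and }\ F^s+A\le0\big\}. \tag{8}$$
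Its failure triple is $\mathbf e(r):=(1-\Pr[\mathcal C_r],\,1-\Pr[\mathcal D],\,1-\Pr[\mathcal C_r\cap\mathcal D])$. Let $\rho_K$ be the supremum of all $r$ for which some $K$-stage strategy has $\mathbf e(r)\le\boldsymbol\epsilon$.

Here $P_k$ is the input distribution in the $k$-th part of the block, and $G_k$ is what the echo reveals there. At the end, the transmitter accepts $A\sqrt n$ extra distortion in return for $\ell(A)\sqrt n$ extra nats. It never learns $H$.

**Theorem 1.** *For every channel, every $D>D_{\min}(B)$ and every admissible $\boldsymbol\epsilon$, the limit $\rho:=\lim_K\rho_K$ exists and is finite, and*
$$\log M^*(n,\boldsymbol\epsilon)=nC(D,B)+\rho\sqrt n+o(\sqrt n). \tag{9}$$
*Moreover,*
$$0\le\rho-\rho_K=O\big(\sqrt{\log K/K}\big). \tag{10}$$

*Proof:* See Appendix C, which uses the lemmas of Appendix B.

Dividing (9) by $n$ recovers the tradeoff (2) and the strong converses of [3], [4].

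**Remark 1.** Neither hypothesis can be dropped, and the error criterion cannot be replaced by an expectation.

- Let $Z$ be constant, $S$ a fair bit and $d$ the Hamming distortion. At $D=D_{\min}=1/2$, we have $\Pr[\mathcal E_2]\to1/2$ for all codes, so no long code exists when $\bar\epsilon<1/2$.
- Let $\epsilon_3=1$ and $\epsilon_1+\epsilon_2>1$. Use a capacity-achieving code for a fraction of the messages between $1-\epsilon_1$ and $\epsilon_2$, and send the best sensing waveform for the rest. The distortion constraint then costs no rate.
- Suppose that only the expected distortion is constrained and that the decoding error probability is $\epsilon$. Sending the best sensing waveform for almost an $\epsilon$-fraction of the messages achieves all rates below $C\big(\frac{D-\epsilon D_{\min}}{1-\epsilon},B\big)$. This exceeds $C$ when $\lambda_+>0$, so the expansion in [6] cannot then be an upper bound for unrestricted codes. The same mechanism is known for expected cost; see [11].

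## III. A Unique Optimal Waveform

### A. Single-Letter Tradeoff

Suppose that (2) has a unique maximizer $P^*$. By Lemma 1, this holds for instance when the rows of $\Gamma$ are linearly independent. Let $G\sim\mathcal N(0,V_o(P^*))$ and $H_U\sim\mathcal N(0,V_h(P^*,U))$ be independent. For $g\in\mathbb R^2$ and $a\in[-\infty,\infty]$, consider the inequalities
$$g^c+H_U^c+\ell(a)\ge r,\qquad g^s+H_U^s+a\le0. \tag{11}$$
Let $p_i(r,g,U,a)$, $i=1,2,3$, be the probabilities that the first, the second, and both hold.

**Theorem 2.** *Suppose that the maximizer in (2) is unique.*

*a) Under the joint criterion,*
$$\rho=\max\{r:\psi(r)\ge1-\epsilon\},\qquad \psi(r):=\mathbb E\Big[\max_{U,a}p_3(r,G,U,a)\Big]. \tag{12}$$

*b) If $\lambda_+>0$, then for every admissible $\boldsymbol\epsilon$, the constant $\rho$ is the supremum of all $r$ such that*
$$\mathbb E\Big[\max_{U,a}\sum_{i=1}^3w_i\,p_i(r,G,U,a)\Big]\ge\sum_{i=1}^3w_i(1-\epsilon_i)\quad\text{for all }w_1,w_2,w_3\ge0. \tag{13}$$

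*Proof:* See Appendix D.

The condition $\lambda_+>0$ says that the distortion constraint reduces the capacity. Call $(D,B)$ *regular* if $P^*$ is unique, the Bayes rule is a unique function $\hat s^*(x,z)$, and $\lambda_-=\lambda_+=:\lambda>0$. We then omit $U$ from the notation and define
$$V:=\sum_xP^*(x)\,\mathrm{Var}\big[\imath(x,Y)-\lambda\,d(S,\hat s^*(x,Z))\mid X=x\big]. \tag{14}$$

**Corollary 1.** *At a regular point and under the joint criterion, $\rho\le\sqrt V\,\Phi^{-1}(\epsilon)$. Equality holds if and only if*
$$\mathrm{Cov}[H^c,H^s]=-\sqrt{\mathrm{Var}[H^c]\,\mathrm{Var}[H^s]}. \tag{15}$$
*In particular, if $Y$ is a function of $(X,Z)$, then*
$$\log M^*=nC(D,B)+\sqrt{nV}\,\Phi^{-1}(\epsilon)+o(\sqrt n).$$

Let $M^*_{\rm ol}$ be the analogue of $M^*$ for open-loop codes, whose inputs depend only on the message.

**Corollary 2.** *At a regular point, suppose that $\mathrm{Var}[G^c\mid G^s]>0$ and $\mathrm{Var}[G^s+H^s]>0$. Then, under the joint criterion and for every $\epsilon\in(0,1)$,*
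$$\limsup_{n\to\infty}\frac{\log M^*_{\rm ol}-nC}{\sqrt n}<\rho.$$

*Proof of both corollaries:* See Appendix E.

### B. Examples

*1) Binary channel with a multiplicative state.* This is Example 1 of [1]. The input is binary, $S$ is Bernoulli-$q$ with $0<q<1$, and $Z=SX$. The receiver sees $(SX,S)$. The distortion is Hamming, and there is no cost constraint.

Let $D=p\min\{q,1-q\}$ with $0<p<1/2$. Then $P^*(0)=p$ and $C=qH_{\rm b}(p)$, where $H_{\rm b}$ is the binary entropy. Put
$$\alpha=\log\frac1p,\qquad \beta=\log\frac1{1-p},\qquad v=q(1-q),\qquad\text{so that}\quad \lambda=\frac{q(\alpha-\beta)}{\min\{q,1-q\}}.$$
Input 1 reveals $S$ and has information density $\beta S$. Input 0 hides $S$ and has information density $\alpha S$. For independent standard normal $\xi_0,\xi_1$, we thus have
$$G=\sqrt{(1-p)v}\,(\beta\xi_1,\,0),\qquad H=\sqrt{pv}\,(\alpha\xi_0,\,\pm\xi_0).$$
The sign is $+$ if the estimator guesses 0 at input 0, and $-$ if it guesses 1.

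For $q>1/2$ it guesses 1, so (15) holds and
$$\rho=\sqrt{v\big[p(\alpha+\lambda)^2+(1-p)\beta^2\big]}\;\Phi^{-1}(\epsilon).$$
For $q<1/2$, condition (15) fails, and $\rho$ is given by (12) with
$$\psi(r)=\mathbb E\max_{t\in\mathbb R}\bigg[\Phi(t)-\Phi\Big(\frac\lambda\alpha\,t+\frac{r-\beta\sqrt{(1-p)v}\,\xi_1}{\alpha\sqrt{pv}}\Big)\bigg].$$
In both cases, open-loop codes are strictly suboptimal by Corollary 2.

For $q=1/2$, both guesses are Bayes, and $p_1,p_2$ do not depend on the rule. Guessing 1 gives $p_3=\min\{p_1,p_2\}$ and is therefore optimal. Guessing 0 gives only $p_3=\max\{p_1+p_2-1,0\}$. Thus tie-breaking, which is irrelevant in [1], matters at second order.

*2) Channel coding without sensing.* Let $d\equiv0$, $D>0$ and $Z=Y$, with no cost constraint. Then $\ell\equiv0$, and under the joint criterion $\rho_1$ is Strassen's second-order rate without feedback. For compound-dispersion channels, [10, Thm. 2] shows that feedback achieves a strictly larger one. Hence $\rho>\rho_1$ for these channels, and one stage does not suffice in general.

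## IV. Conclusion

We determined the second-order term of the capacity-distortion-cost tradeoff for all finite memoryless channels with generalized feedback. At first order, sensing and communication interact only through the input distribution. At second order, the encoder should react to the echo, and the choice among Bayes estimators can matter.

Without uniqueness, $\rho$ is given as a limit with the convergence rate (10), and we have no closed form. We have not determined the third-order term or treated the endpoint $D=D_{\min}(B)$. States with memory also remain open.

## Appendix A: Proof of Lemma 1

Let $P^*$ be any maximizer and $Q:=P^*\Gamma$. Take $P$ with $b(P)\le B$, and put $a:=c(P)-D$ and $P_t:=(1-t)P^*+tP$ for $0<t<1$. Since $c(P_t)\le D+ta$, concavity gives
$$I(P_t)\le C(D+ta,B)\le C+t\,\ell(a).$$
Since $\sum_xP^*(x)\mathrm{KL}(\Gamma(\cdot|x)\|P_t\Gamma)\ge C$, we also have
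$$I(P_t)\ge(1-t)C+t\sum_xP(x)\,\mathrm{KL}(\Gamma(\cdot|x)\|P_t\Gamma).$$
Combine the two bounds, divide by $t$, and let $t\downarrow0$. Lower semicontinuity of relative entropy yields $j(P)\le C+\ell(a)$. Taking $P$ of full support shows that $Q$ has full support. The equality in (4) is a standard identity. For any maximizer $P$, (4) forces $P\Gamma=Q$. ∎

## Appendix B: Auxiliary Lemmas

By adding independent Gaussians on the kernels of singular covariances, we can write any strategy as
$$G_k=(V_o(P_k)/K)^{1/2}N_k,\qquad H=V_h(\bar P,U)^{1/2}N_{K+1}. \tag{16}$$
Here each $N_k$ is a standard Gaussian vector independent of the entries that precede it in $(P_1,N_1,\dots,P_K,N_K,(U,A),N_{K+1})$.

We also use the following *shift property*. Suppose that $F$ changes by at most $\eta$ in each coordinate and $A$ is replaced by $A-\eta$. Then outcomes in $\mathcal D$ stay in $\mathcal D$, and outcomes in $\mathcal C_r$ land in $\mathcal C_{r-(1+\lambda_-)\eta}$.

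**Lemma 2.** *Fix finitely many zero-mean, finitely supported laws $\mu_l$ on $\mathbb R^2$ with covariances $V_l$. For counts $n_l$ with $\sum_ln_l\le n$, let $\sqrt n\,\Delta$ be a sum of independent vectors, $n_l$ of which have law $\mu_l$. From the counts, $\Delta$ and independent randomness, one can generate a standard Gaussian vector $N$ such that, uniformly in the counts,*
$$\Delta=\Big(\sum_l\frac{n_l}nV_l\Big)^{1/2}N+o_P(1).$$

*Proof:* Along any sequence on which the ratios $n_l/n$ converge, the law of $\Delta$ and $\mathcal N(0,\sum_ln_lV_l/n)$ have the same limit, by the central limit theorem. By compactness, their Prokhorov distance tends to zero uniformly in the counts. Strassen's coupling theorem [18] gives a coupling in which their difference tends to zero in probability. Draw the Gaussian vector from its conditional law given $\Delta$ and standardize it as in (16). ∎

We will apply Lemma 2 conditionally on a $\sigma$-field that determines the counts. The vector $N$ is then independent of that $\sigma$-field.

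**Lemma 3.** *For any encoder, let $\tau$ be the random type of the inputs on a fixed interval of $m\le n$ channel uses. On this interval,*
$$\sum_i\log\frac{\Gamma(Y_i|X_i)}{\tau\Gamma(Y_i)}=mI(\tau)+O_P(\sqrt m\log n), \tag{17}$$
*and each pair $(x,z)$ occurs $m\tau(x)P_{Z|X}(z|x)+O_P(\sqrt m)$ times.*

*Proof:* The number of occurrences of $(x,y)$ minus $m\tau(x)\Gamma(y|x)$ is a sum of $m$ martingale differences bounded by one. Its second moment is therefore at most $m$, and the same argument applies to $(x,z)$. If $\tau(x)\Gamma(y|x)>0$, then $\Gamma(y|x)\le\Gamma(y|x)/\tau\Gamma(y)\le m$. All logarithms in (17) are thus $O(\log n)$. ∎

The next lemma trades a small amount of rate for lower failure probabilities. It ensures that Theorem 1 has no exceptional values of $\boldsymbol\epsilon$.

**Lemma 4.** *For admissible $\boldsymbol\epsilon$ there are $\kappa,\delta_0>0$, independent of $K$ and $r$, with the following property. If $0<\delta\le\delta_0$ and a $K$-stage strategy has $e_i(r)\le\epsilon_i+\delta$ for all $i$, then another $K$-stage strategy has $e_i(r-\kappa\sqrt\delta)\le\epsilon_i-\delta$ for all $i$.*

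*Proof:* Let $\mathbb P$ be the law of the strategy in the form (16). For small $\delta$, we have $\mathbb P[\mathcal C_r\cap\mathcal D]\ge\pi_0:=(1-\bar\epsilon)/2$ and $\theta:=3\delta/\min_i\epsilon_i<1$. Define
$$\mathbb P':=(1-\theta)\,\mathbb P+\theta\,\mathbb P[\,\cdot\mid\mathcal C_r\cap\mathcal D].$$
Under $\mathbb P'$, the failure probabilities are at most $(1-\theta)(\epsilon_i+\delta)\le\epsilon_i-2\delta$. Also,
$$\mathrm{KL}(\mathbb P'\|\mathbb P)\le\chi^2(\mathbb P'\|\mathbb P)\le\theta^2/\pi_0.$$

The $N_k$ need not be Gaussian under $\mathbb P'$, so we correct them. List their scalar coordinates in order as $\xi_1,\dots,\xi_{2K+2}$. Let $\nu_t$ be the $\mathbb P'$-conditional law of $\xi_t$ given everything that precedes it. This law has a density, so
$$\xi_t':=\Phi^{-1}\big(\nu_t((-\infty,\xi_t])\big)$$
is standard normal and independent of everything that precedes $\xi_t$. Replacing each $\xi_t$ by $\xi_t'$, and keeping all $P_k$ and $(U,A)$, gives a strategy under $\mathbb P'$. Denote its sum by $F'$.

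Talagrand's inequality [16] states that the monotone coupling of a law $\nu$ with $\mathcal N(0,1)$ has mean squared difference at most $2\,\mathrm{KL}(\nu\|\mathcal N(0,1))$. With the chain rule for relative entropy, this gives
$$\sum_t\mathbb E'(\xi_t-\xi_t')^2\le2\theta^2/\pi_0.$$
Let $\sigma^2>0$ bound the operator norms of the matrices in (5) and (6). By (16) and the Cauchy–Schwarz inequality, $\|F-F'\|^2\le2\sigma^2\sum_t(\xi_t-\xi_t')^2$. Hence
$$\mathbb P'\big[\|F-F'\|>\eta\big]\le\delta\qquad\text{for }\eta:=\frac{2\sigma\theta}{\sqrt{\pi_0\delta}}=O(\sqrt\delta).$$
The shift property completes the proof. ∎

## Appendix C: Proof of Theorem 1

We first check that the $\rho_K$ are bounded uniformly in $K$. For a lower bound, let all $P_k$ equal a maximizer of (2), and take $A$ and then $r$ to be sufficiently negative constants. For an upper bound, note that on $\mathcal C_r\cap\mathcal D$,
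$$r\le F^c+\ell(-F^s)\le F^c-\lambda_+F^s.$$
This event has probability at least $1-\bar\epsilon$, while $\mathbb E\|F\|^2$ is bounded uniformly over all strategies.

Put $r_n:=(\log M^*(n,\boldsymbol\epsilon)-nC)/\sqrt n$. The theorem follows from the two bounds
$$\limsup_nr_n\le\rho_K+O\big(\sqrt{\log K/K}\big),\qquad \liminf_nr_n\ge\rho_K. \tag{18}$$

### 1) Converse

Fix $K$ and a real $r\le\limsup_nr_n$. Consider codes that satisfy (1) with $\log M\ge nC+r\sqrt n-o(\sqrt n)$ along a subsequence of blocklengths. Divide time into $K$ intervals whose lengths differ by at most one. Let $\hat P_k$ be the input type on interval $k$, and let $\hat P$ be the overall input type.

*Step 1: Consequences of correct decoding.* We use the usual change of measure [8], [9]. For every pmf $\tilde Q$ on $\mathcal Y^n$,
$$\Pr\Big[\hat W=W,\ \prod_i\Gamma(Y_i|X_i)\le Me^{-n^{1/4}}\tilde Q(Y^n)\Big]\le e^{-n^{1/4}}. \tag{19}$$
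Indeed, $(w,y^n,z^n)$ has probability $M^{-1}\prod_i\Gamma(y_i|x_i)\prod_iP_{Z|XY}(z_i|x_i,y_i)$. The last product sums to one over $z^n$, because $x_i$ depends only on $(w,z^{i-1})$. Each $y^n$ is decoded to only one $w$, and (19) follows.

Apply (19) to $Q^{\otimes n}$. Apply it also, for every tuple of types $(\tau_1,\dots,\tau_K)$, to the law that is i.i.d. $\tau_k\Gamma$ on interval $k$. There are only polynomially many tuples. By the union bound and Lemma 3, outside an event of vanishing probability, $\hat W=W$ implies
$$\sum_i\imath(X_i,Y_i)\ge nC+r\sqrt n-o(\sqrt n),\qquad \frac1K\sum_kI(\hat P_k)\ge C-o(1). \tag{20}$$

*Step 2: Observed and hidden sums.* Let $T_n$ be the joint type of $(X^n,Z^n,\hat S^n)$, and let $\gamma(x,z,\hat s):=\bar d(x,z,\hat s)-c(x,z)\ge0$. Define
$$A_n:=\sqrt n\,\big(c(\hat P)-D\big),\qquad \Omega_n:=\frac1{\sqrt n}\sum_i\omega(X_i,Z_i),$$
$$H_n:=\frac1{\sqrt n}\sum_i\Big(\imath(X_i,Y_i)-j(X_i,Z_i),\ d(S_i,\hat S_i)-\bar d(X_i,Z_i,\hat S_i)\Big).$$
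Since $b(\hat P)\le B$, Lemma 1 gives
$$\sum_i\imath(X_i,Y_i)\le nC+\sqrt n\,\big(\ell(A_n)+\Omega_n^c+H_n^c\big). \tag{21}$$
The definitions give
$$\sum_id(S_i,\hat S_i)=nD+n\gamma(T_n)+\sqrt n\,\big(A_n+\Omega_n^s+H_n^s\big). \tag{22}$$

*Step 3: Reduction to $K$ rounds of adaptation.* The type $\hat P_k$ depends on the feedback within interval $k$, whereas a strategy must choose $P_k$ before it sees $G_k$. We resolve this by drawing feedback symbols ahead of time.

For each letter $x$, draw an i.i.d. list $\zeta_{x,1},\zeta_{x,2},\dots$ from $P_{Z|X}(\cdot|x)$. The lists are independent of each other and of $W$. The $t$-th use of $x$ returns the feedback $\zeta_{x,t}$. After the transmission, draw the pairs $(S_i,Y_i)$ independently from $P_{SY|XZ}(\cdot|X_i,Z_i)$. This gives the correct joint law, since the encoder sees only $W$ and the feedback.

Let $L:=\lceil n/K\rceil$. Let $n_k(x)$ count the uses of $x$ in the first $k$ intervals, with $n_0(x)=0$. Let $\mathcal F_k$ be generated by $W$ and the first $L+n_{k-1}(x)$ entries of each list. An interval uses at most $L$ entries of any list, so $\mathcal F_k$ determines $n_k$ and $\hat P_k$. The number of entries revealed at each step is determined by entries revealed earlier. Hence, given $\mathcal F_k$, the remaining entries are independent and have their original laws. Define
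$$\Delta_k:=\frac1{\sqrt n}\sum_x\ \sum_{t=L+n_{k-1}(x)+1}^{L+n_k(x)}\omega(x,\zeta_{x,t}),$$
which is $\mathcal F_{k+1}$-measurable. Lemma 2, applied given $\mathcal F_k$, yields a standard Gaussian $N_k$ independent of $(\hat P_1,N_1,\dots,\hat P_k)$ with
$$\Delta_k=(V_o(\hat P_k)/K)^{1/2}N_k+o_P(1).$$
Apply Lemma 2 once more, given $W$, all lists and $N_1,\dots,N_K$. It yields a standard Gaussian $N_{K+1}$, independent of these, with
$$H_n=V_h(T_n)^{1/2}N_{K+1}+o_P(1).$$

The error $R_n:=\Omega_n-\sum_k\Delta_k$ telescopes:
$$R_n=\frac1{\sqrt n}\sum_x\sum_{t=1}^{L}\omega(x,\zeta_{x,t})-\frac1{\sqrt n}\sum_x\sum_{t=n_K(x)+1}^{n_K(x)+L}\omega(x,\zeta_{x,t}).$$
The second term consists of entries that the code never reads, so it has the same law as the first. Each term is a sum of $L|\mathcal X|\le2n|\mathcal X|/K$ independent zero-mean vectors of norm $O(n^{-1/2})$. By Hoeffding's inequality there is $\kappa'>0$, independent of $K$ and of $n\ge K$, such that
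$$\Pr\big[\|R_n\|_\infty>\eta\big]\le8e^{-\kappa'K\eta^2}\qquad\text{for all }\eta>0. \tag{23}$$

*Step 4: Passing to the limit.* Collect the variables $\hat P_k$, $N_k$, $T_n$, $A_n\in[-\infty,\infty]$ and $R_n$, the indicators of $\mathcal E_1$, $\mathcal E_2$ and the exceptional event of Step 1, and the $o_P(1)$ terms. This family is tight. By Skorokhod's representation theorem [18], we may assume that it converges almost surely along a subsequence.

Write $P_k,N_k,T,A,R$ for the limits. The independence relations of Step 3, the bounds (1) and (23), and the constraint $b(\bar P)\le B$ pass to the limit. By Lemma 3, the $(X,Z)$-marginal of $T$ is $\bar P\times P_{Z|X}$. Define $G_k$ by (16), and put $H:=V_h(T)^{1/2}N_{K+1}$ and $F:=\sum_kG_k+H$.

Where the limiting indicator of $\mathcal E_1$ is zero, (20) and (21) give
$$\frac1K\sum_kI(P_k)\ge C,\qquad F^c+R^c+\ell(A)\ge r.$$
Where the limiting indicator of $\mathcal E_2$ is zero, (22) gives
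$$c(\bar P)+\gamma(T)\le D,\qquad F^s+R^s+A\le0.$$

If $\gamma(T)=0$, then $T=\bar P\times P_{Z|X}\times U$ for a Bayes rule $U$. If $\gamma(T)>0$, let $U$ be a fixed Bayes rule. The conditional variance of $H^c$ depends only on the $(X,Z)$-marginal of $T$. We can therefore keep $H^c$ and redraw $H^s$ so that $H$ has conditional law $\mathcal N(0,V_h(\bar P,U))$. The inequality $F^s+R^s+A\le0$ survives this change, because $\gamma(T)>0$ and $c(\bar P)+\gamma(T)\le D$ force $c(\bar P)<D$ and hence $A=-\infty$.

We have now constructed a $K$-stage strategy. Take $\eta:=\sqrt{\log K/(\kappa'K)}$ and replace $A$ by $A-\eta$. By (23) and the shift property,
$$e_i\big(r-(1+\lambda_-)\eta\big)\le\epsilon_i+8/K,\qquad i=1,2,3.$$
For large $K$, Lemma 4 gives $r\le\rho_K+(1+\lambda_-)\eta+\kappa\sqrt{8/K}$. This proves the first bound in (18).

### 2) Achievability

Suppose first that $C=0$. Since a pmf of full support is feasible, all rows of $\Gamma$ coincide. Then $\imath\equiv0$, $\ell\equiv0$ and $\rho_K=0$, and one message with a good sensing waveform suffices. Assume from now on that $C>0$.

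Fix $K$ and $r<\rho_K$. By Lemma 4, some strategy has $e_i(r')<\epsilon_i$ for all $i$ and some $r'>r$. Clip $A$ to $[-\Lambda,\Lambda]$. Every outcome in $\mathcal C_{r'}$ or $\mathcal D$ stays there for all large $\Lambda$, so the strict inequalities persist for some $\Lambda$. Next round $(U,A)$ to a fine finite net, keep $N_{K+1}$ in (16), and lower $A$ slightly.

We obtain a strategy in which $A$ is real and $(U,A)$ takes finitely many values. For some $\eta>0$, its failure probabilities are at most $\epsilon_i-\eta$ even when the second conditions in (7) and (8) are strengthened to
$$F^c+\ell(A)\ge r+\eta,\qquad F^s+A\le-\eta. \tag{24}$$
Call the strengthened events $\mathcal C'$ and $\mathcal D'$.

Choose a constant $t$ and distinct words in $\mathcal X^t$ of cost at most $tB$, one for each value of $U$. Such words exist because $|\mathcal X|\ge2$ and either $B>\min_xb(x)$ or all letters cost $B$. Split time into $K$ main blocks of length $L:=\lfloor(n-n^{3/4})/K\rfloor$, a correction block of length $m:=n-KL-t=n^{3/4}+O(1)$, and a tail of length $t$.

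For a pmf $P$ and a block, let $[P]$ be the type obtained by rounding down the counts of all letters except a cheapest one. Rounding does not increase the cost. It changes each count by $O(1)$, and it changes the block length times $I(P)$ by $O(\log n)$.

*a) Codebook generation.* Let $M:=\lceil e^{nC+r\sqrt n}\rceil$. For every message $w$, block $k\le K+1$ and type $\tau$, draw a word $\mathbf x_k(w,\tau)$ uniformly from the type class of $\tau$. Also draw one seed per message, which supplies the encoder's randomness. All draws are independent.

*b) Encoding.* The encoder simulates the strategy. In block $k\le K$, it draws $P_k$ from its conditional law given the simulated past and sends $\mathbf x_k(W,[P_k])$. It computes $\Delta_k:=n^{-1/2}\sum_i\omega(X_i,Z_i)$ over the block, generates $N_k$ by Lemma 2, and defines $G_k$ by (16). Thus $\Delta_k=G_k+o_P(1)$. After block $K$, it draws $(U,A)$. The simulated sequence has exactly the law prescribed by the strategy.

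Call the outcome *exceptional* if $\frac1K\sum_kI(P_k)\ge C$ but $P_k\Gamma\ne Q$ for some $k\le K$. In that case, let $P_{K+1}$ maximize $I(P)$ subject only to $b(P)\le B$. Otherwise let $P_{K+1}$ attain $C(D+A\sqrt n/m,B)$. This is defined for large $n$, and
$$mI(P_{K+1})=mC+\sqrt n\,\ell(A)+o(\sqrt n),\qquad m\,c(P_{K+1})\le mD+\sqrt n\,A. \tag{25}$$
The encoder sends $\mathbf x_{K+1}(W,[P_{K+1}])$ and then the tail word of $U$. The cost constraint holds with probability one.

*c) Decoding.* For each message $w$ and each tuple of types $(\tau_1,\dots,\tau_{K+1})$, the decoder computes the score
$$\sum_{k=1}^{K+1}\ \sum_{i\in\text{block }k}\log\frac{\Gamma(Y_i|x_i)}{\tau_k\Gamma(Y_i)}.$$
Here the $x_i$ are the letters of $\mathbf x_k(w,\tau_k)$, and $0/0:=0$. A message *passes* if one of its scores is at least $\log M+n^{1/4}$. The decoder outputs a passing message if there is one.

*d) Estimation.* The estimator reads $U$ from the tail of $X^n$. Among the times in the main blocks with $(X_i,Z_i)=(x,z)$, it assigns Bayes estimates in the proportions $U(\cdot|x,z)$, up to rounding. Elsewhere it uses a fixed Bayes estimate.

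*e) Analysis.* The uniform law on the type class of $\tau$ is at most $(n+1)^{|\mathcal X|}$ times the i.i.d. law $\tau$. For a wrong message and a fixed tuple of types, the exponential of the score therefore has mean at most $(n+1)^{(K+1)|\mathcal X|}$. By Markov's inequality and the union bound, some wrong message passes with probability at most
$$(n+1)^{2(K+1)|\mathcal X|}e^{-n^{1/4}}\to0. \tag{26}$$

Define $H_n$ as in Step 2, summing over the main blocks only. Given everything known to the transmitter, the pairs $(S_i,Y_i)$ are independent with laws $P_{SY|XZ}(\cdot|X_i,Z_i)$. Lemmas 2 and 3 thus give $H_n=H+o_P(1)$, where $H=V_h(\bar P,U)^{1/2}N_{K+1}$ completes the simulated strategy with the correct law.

Consider first an exceptional outcome. By (4),
$$C<j(\bar P)\le C+\ell\big(c(\bar P)-D\big).$$
Hence $c(\bar P)>D$ and $\lambda_+>0$. The first fact shows that $\mathcal D'$ does not occur. The second shows that $I(P_{K+1})-C$ is a positive constant. By (17), the score of the true message with the true types is at least
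$$nC+m\big(I(P_{K+1})-C\big)-O_P(\sqrt n\log n).$$
Since $m\sim n^{3/4}$, the true message passes outside an event of vanishing probability.

Consider next a non-exceptional outcome in $\mathcal C'$. Then $P_k\Gamma=Q$ for all $k\le K$, so $[P_k]\Gamma=Q+O(1/n)$ and $j(\bar P)\ge C$. As $Q$ has full support, the main blocks contribute
$$\sum_{i\le KL}\imath(X_i,Y_i)+O(1)=KL\,j(\bar P)+\sqrt n\,F^c+o_P(\sqrt n)$$
to the true score. By (17) and (25), the whole score is at least $nC+\sqrt n\,(F^c+\ell(A))-o_P(\sqrt n)$. By (24), the true message again passes outside an event of vanishing probability.

Outcomes in $\mathcal D'$ are not exceptional, so (25) gives
$$\sum_id(S_i,\hat S_i)=KL\,c(\bar P)+m\,c(P_{K+1})+\sqrt n\,F^s+o_P(\sqrt n)\le nD+\sqrt n\,(F^s+A)+o_P(\sqrt n).$$
By (24), $\Pr[\mathcal E_2\cap\mathcal D']\to0$.

Let $\mathcal E_1'$ be the event that the true message does not pass. Averaged over codebooks and seeds, the events $\mathcal E_1'$, $\mathcal E_2$ and $\mathcal E_1'\cup\mathcal E_2$ have probabilities at most $\epsilon_i-\eta+o(1)$, for $i=1,2,3$ respectively.

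It remains to find one code that meets all three bounds. Given the codebook, the seeds and $W=w$, the three probabilities depend only on the words and the seed of $w$. They are therefore i.i.d. across messages. Since $M\to\infty$, their averages over $w$ are within $o_P(1)$ of their means. By (26), the conditional probability that a wrong message passes is $o_P(1)$. For all large $n$, some realization of the codebook and seeds is thus a deterministic code that satisfies (1) and the cost constraint. This proves the second bound in (18). ∎

## Appendix D: Proof of Theorem 2

We first replace any $K$-stage strategy by a one-stage strategy with $P_1=P^*$. Let $J_k$ be the indicator of $P_1+\dots+P_k\le KP^*$. With an independent standard Gaussian vector $N'$, put
$$G:=\sum_kJ_kG_k+\Big(V_o(P^*)-\frac1K\sum_kJ_kV_o(P_k)\Big)^{1/2}N'.$$
The matrix in parentheses is positive semidefinite, because $\sum_kJ_kP_k\le KP^*$.

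Each of the $K+1$ terms is conditionally centered Gaussian given the past, and their conditional covariances add up to the constant $V_o(P^*)$. Successive conditioning gives
$$\mathbb E\exp\big(\mathrm i\,u^{\mathsf T}G+\tfrac12u^{\mathsf T}V_o(P^*)u\big)=1\qquad\text{for all }u\in\mathbb R^2.$$
Hence $G\sim\mathcal N(0,V_o(P^*))$.

On $\{\bar P=P^*\}$ we have $G=\sum_kG_k$, and we keep $U$, $A$ and $H$. On $\{\bar P\ne P^*\}$ we use a fixed Bayes rule, draw a fresh $H$, and choose $A$ as follows.

- If $\frac1K\sum_kI(P_k)\ge C$, then $I(\bar P)\ge C$ by concavity. Uniqueness forces $c(\bar P)>D$, so $\mathcal D$ failed. Set $A=+\infty$, which secures $\mathcal C_r$ when $\lambda_+>0$.
- Otherwise $\mathcal C_r$ failed. Set $A=-\infty$, which secures $\mathcal D$.

The new strategy does not increase $e_3(r)$. If $\lambda_+>0$, it does not increase $e_1(r)$ or $e_2(r)$ either. In both cases of the theorem, $\rho$ is therefore the value of one-stage strategies with $P_1=P^*$.

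For such a strategy, the success probabilities are $\mathbb E\,p_i(r,G,U,A)$, where $(U,A)$ is an arbitrary randomized function of $G$. The conditions (11) are closed, so each $p_i$ is upper semicontinuous. The pair $(U,a)$ ranges over a compact set. The maxima in (12) and (13) are thus attained by measurable selections. By Fatou's lemma, $\psi$ is upper semicontinuous as well. This proves a).

For b), the triples of success probabilities at a fixed $r$ form a convex set, since the decisions may be randomized. By the separating hyperplane theorem, (13) holds if and only if, for every $\delta>0$, one of these strategies has $e_i(r)\le\epsilon_i+\delta$ for all $i$. This is true for every $r<\rho$. Conversely, by Lemma 4 it implies $r\le\rho$. ∎

## Appendix E: Proofs of Corollaries 1 and 2

### 1) Corollary 1

Let $F=G+H$. By the law of total variance, $\mathrm{Var}[F^c-\lambda F^s]=V$. Infinite values of $a$ give $p_3=0$. For real $a$, put $u:=r-g^c+\lambda g^s$ and $t:=-g^s-a$. Then (11) says that $H$ lies in the quadrant
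$$\{H^s\le t,\ H^c\ge u+\lambda t\}.$$
This quadrant is contained in the half-plane $\{H^c-\lambda H^s\ge u\}$. Hence
$$\psi(r)\le\Pr[F^c-\lambda F^s\ge r], \tag{27}$$
and so $\rho\le r_0:=\sqrt V\,\Phi^{-1}(\epsilon)$.

Suppose that (15) holds. Then $H=(\sigma_1\xi,-\sigma_2\xi)$ with $\sigma_1,\sigma_2\ge0$ and $\xi$ standard normal. Choose $t=-\sigma_2u/(\sigma_1+\lambda\sigma_2)$, or $t=0$ if $H=0$. The quadrant and the half-plane then define the same event. Thus (27) is an equality, and $\rho=r_0$. If $Y$ is a function of $(X,Z)$, then $H^c=0$, so (15) holds.

Suppose that (15) fails. Then either $H$ has full support, or $H=(\sigma_1\xi,\sigma_2\xi)$ with $\sigma_1,\sigma_2>0$. In the second case, the quadrant confines $\xi$ to a bounded interval, whereas the half-plane corresponds to an unbounded or empty one. In both cases, if the half-plane has positive probability, then every quadrant has strictly smaller probability.

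The maximum over $a$ is attained, so for $V>0$ we get
$$\psi(r_0)<\Pr[F^c-\lambda F^s\ge r_0]=1-\epsilon.$$
For $V=0$ we have $r_0=0$, $G^c=\lambda G^s$ and $H^c=\lambda H^s$. The quadrant then reduces to the null event $\{H^s=t\}$, so $\psi(r_0)=0$. In either case, (12) gives $\rho<r_0$. ∎

### 2) Corollary 2

Let $r$ be the limit superior in the statement, which we may assume finite. For an open-loop code, the message determines $\hat P$ and $A_n$. We can therefore run the converse of Appendix C with $K=1$, $\Delta_1=\Omega_n$ and $R_n=0$, applying Lemma 2 given $W$. In the limit, $(P_1,A)$ is independent of $(N_1,N_2)$.

Joint success forces $P_1=P^*$. Since $\lambda>0$, it also forces $A$ to be finite, and hence $\gamma(T)=0$. Some real constant $a$ therefore satisfies
$$\mathbb E\,p_3(r,G,a)\ge1-\epsilon.$$

Since $\mathrm{Var}[G^s+H^s]>0$, we have $\Pr[G^s+H^s+a>0]>0$. Hence there are $\theta>0$ and a bounded set $\mathcal J$ with $\Pr[G^s\in\mathcal J]>0$ such that
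$$p_3(r',g,a)\le1-2\theta\qquad\text{for all }r'\text{ whenever }g^s\in\mathcal J.$$
Choose $a'$ sufficiently negative and then $t$ sufficiently large that
$$p_3(r+1,g,a')\ge1-\theta\qquad\text{whenever }g^s\in\mathcal J\text{ and }g^c\ge t.$$
Since $\mathrm{Var}[G^c\mid G^s]>0$, the vector $G$ lies in this set with some probability $\pi>0$. Using $a'$ on the set and $a$ elsewhere gives
$$\psi(r')\ge\mathbb E\,p_3(r',G,a)+\theta\pi\qquad\text{for all }r'\le r+1.$$
The first term on the right is continuous in $r'$, because $\mathrm{Var}[G^c+H^c]>0$. Thus $\psi(r')\ge1-\epsilon$ for some $r'>r$, and so $\rho>r$. ∎
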